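\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\LARGE\bfseries Hypergraph Collapse as a\\[4pt] First Passage Problem}

\vspace{0.2in}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of the theorem of Darling and Norris on the numbers of identifiable vertices and hyperedges in a large Poisson random hypergraph. It includes the critical cases, where the limit is random, and allows any radius of convergence for the generating function. The proof rests on two exact facts. The number of identifiable vertices has the law of the first time that a sum of independent exponential variables exceeds a deterministic curve. The number of identifiable hyperedges is the value, when the collapse ends, of a non-decreasing process with Poisson marginals. The limits then follow from Kolmogorov's inequality and the central limit theorem. An example shows that the one hypothesis of the theorem cannot be dropped.

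\emph{Keywords} hypergraph, identifiability, first passage, order statistics

\emph{Mathematics Subject Classification}: Primary 05C65; Secondary 05C80, 60F05
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Suppose that a vertex of a hypergraph becomes known as soon as it is the only unknown vertex of some hyperedge. Darling and Norris \cite{DN} determined how far such deductions go in a large random hypergraph. Their answer involves the function $-\log(1-t)$ and, at critical parameters, a Brownian motion observed at times $t/(1-t)$.

A special case suggests a direct reason for both expressions. Take a random graph on $N$ vertices with mean degree $\alpha$, and let each vertex be known at the outset with probability $1-e^{-b}$. Examine the edges of the known vertices, one vertex at a time. After $n$ steps a given vertex is still unknown with probability about $e^{-b-\alpha n/N}$. It is as though each vertex had an exponential threshold, and became known once the level $b+\alpha n/N$ reached it. The process halts when the $(n+1)$st smallest threshold lies above this level. For $n\approx Nt$, that threshold is a sum of independent variables, with total mean about $-\log(1-t)$ and total variance about $N^{-1}t/(1-t)$. We shall see that, with the right level, this description is exact for every Poisson random hypergraph.

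\subsection{Hypergraphs and Identifiability}
We use the terminology of \cite{DN}. A \emph{hypergraph} $\Lambda$ on $V=\{1,\dots,N\}$ assigns to each $A\subseteq V$ a number $\Lambda(A)\in\{0,1,2,\dots\}$ of \emph{hyperedges}. For $S\subseteq V$, put
\[
Q(S)=\{v\in V\setminus S:\ \Lambda(A)\ge1\text{ for some $A$ with }A\setminus S=\{v\}\}.
\]
These are the vertices which carry a one-vertex hyperedge, or \emph{patch}, once $S$ has been deleted from every hyperedge. The set $V^*$ of \emph{identifiable} vertices is obtained from $S=\emptyset$ by replacing $S$ with $S\cup Q(S)$ until nothing changes. By induction, it is the smallest set $S$ with $Q(S)=\emptyset$. The number of \emph{identifiable hyperedges} is
\[
|\Lambda^*|=\sum_{A\subseteq V^*}\Lambda(A).
\]

\subsection{Poisson Hypergraphs and Their Generating Function}
Fix non-negative numbers $\beta_0,\beta_1,\dots$. Throughout, $\Lambda$ is a \emph{Poisson$(\beta)$ hypergraph}: the $\Lambda(A)$ are independent Poisson variables, with means
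\[
\mu(A)=N\beta_{|A|}\Big/\binom{N}{|A|}.
\]
Dependence on $N$ is left out of the notation. Let $R\in[0,\infty]$ be the radius of convergence of $\beta(t)=\sum_j\beta_jt^j$. This series and its termwise derivatives take the value $\infty$ where they diverge. For $t\in[0,1)$ put
\[
f(t)=\beta'(t)+\log(1-t),
\]
and define
\[
z^*=\inf\{t\in[0,1):f(t)<0\}\wedge1,\qquad
\zeta=\{t\in[0,z^*):f(t)=0\}.
\]
An infimum or minimum over the empty set is $\infty$, and $[x]$ is the integer part of $x$.

\subsection{Purpose of This Paper}
The proof in \cite{DN} follows the total numbers of patches and of emptied hyperedges as a Markov chain. It develops exponential martingale bounds, a fluid limit, a stochastic differential equation for the fluctuations, and a limit theorem for exit times. Separate truncation arguments then treat $R=0$ and $0<R<1$. Our purpose is to obtain the whole theorem without any of these steps.

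Several of the ideas we use are due to others. Counting patched \emph{vertices} leads to a chain with binomial transitions, as was observed by Goldschmidt \cite[Lemma 6.1]{G} and, for LT codes, by Maneva and Shokrollahi \cite{MS}. Goldschmidt, who also continues the collapse after the patches run out, studies this chain by martingale methods when $\beta'(1)<\infty$. Maneva and Shokrollahi use it for computations at finite $N$ and quote \cite{DN} for the limit. Hajek \cite{H} has given a simplified description of the link between these codes and fluid and diffusion limits. The use of independent thresholds comes from epidemic theory, in the work of Sellke \cite{S} and Scalia-Tomba \cite{ST}, and was applied to bootstrap percolation in \cite{JLTV}. The representation of exponential order statistics as sums is classical \cite{Re}. The device of revealing just those sets with at most one unidentified vertex appears in \cite{DLN,GN}. In \cite[Proposition 3.1]{DLN} it reduces hyperedges to vertices, by subtracting the non-identifiable hyperedges from the total, which needs $\beta(1)<\infty$.

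What we add is a combination of these ideas which yields the full theorem. All dependence on $\beta$ passes into a deterministic curve, and the random walk which has to cross it has independent increments. Beyond the radius of convergence only a lower bound on the curve is needed, and Fatou's lemma supplies it. Hyperedges are counted as they are revealed, so $\beta(1)$ may be infinite.

\section{Results}
Both theorems are due to Darling and Norris \cite[Theorems 2.1 and 2.2]{DN}.

\subsection{The Generic Case}
\begin{thm}\label{t1}
If $z^*<1$ and $\zeta$ is empty, then, in probability as $N\to\infty$,
\[
|V^*|/N\to z^*,\qquad |\Lambda^*|/N\to\beta(z^*)-(1-z^*)\log(1-z^*).
\]
\end{thm}

\subsection{The General Case}
Let $W$ be a standard Brownian motion and put
\[
Z=\min\{z\in\zeta:W(z/(1-z))\le0\}\wedge z^*.
\]

\begin{thm}\label{t2}
If $R\notin\zeta$, then, as $N\to\infty$,
\[
\big(|V^*|/N,\ |\Lambda^*|/N\big)\to\big(Z,\ \beta(Z)-(1-Z)\log(1-Z)\big)
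\]
in distribution on $[0,1]\times[0,\infty]$, where $0\log0=0$.
\end{thm}

When $\zeta$ is empty, $Z$ is the constant $z^*$, so Theorem \ref{t2} contains Theorem \ref{t1}.

\begin{rem}
In \cite{DN} the inequality defining $Z$ is strict. The two definitions agree almost surely unless $0\in\zeta$. In that case $\beta_1=0$ and no vertex is identifiable, so the weak inequality is the correct reading, as $\beta(t)=t^2$ shows.
\end{rem}

\section{Exact Description of the Collapse}\label{s3}

\subsection{Rule for Removing Vertices}
We remove all $N$ vertices, one at a time, giving priority to those with a patch. Put $S_0=\emptyset$ and write $Q_n=Q(S_n)$. For $n<N$, let $v_{n+1}$ be the least element of $Q_n$, or the least element of $V\setminus S_n$ if $Q_n$ is empty, and put $S_{n+1}=S_n\cup\{v_{n+1}\}$. Define
\[
T=\min\{n:Q_n=\emptyset\},\qquad
\mathcal A_n=\{A:|A\setminus S_n|\le1\},\qquad
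D_n=\sum_{A\in\mathcal A_n}\Lambda(A).
\]
The vertices $v_1,\dots,v_T$ are identifiable, by induction, and $Q(S_T)=\emptyset$. Hence $S_T=V^*$, and no hyperedge has exactly one vertex outside $S_T$. Thus
\begin{equation}\label{TD}
|V^*|=T,\qquad|\Lambda^*|=D_T.
\end{equation}

The families $\mathcal A_n$ increase with $n$, so $D_n$ is non-decreasing. At stage $n$ we reveal $\Lambda(A)$ for $A\in\mathcal A_n\setminus\mathcal A_{n-1}$, where $\mathcal A_{-1}=\emptyset$. The values revealed before stage $n$ will be called the \emph{past}. They determine $Q_0,\dots,Q_{n-1}$ and $S_n$. Each possible past is an event which prescribes the values of $\Lambda$ on a fixed family of sets and involves no other values. So, given the past, the unrevealed $\Lambda(A)$ are independent and have their original laws.

For $|S|=n$ and $v\notin S$, the sums
\[
d_n=\sum_{A:\,|A\setminus S|\le1}\mu(A)\quad(n\le N),\qquad
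\lambda_n=\sum_{A:\,A\setminus S=\{v\}}\mu(A)\quad(n<N)
\]
do not depend on the choice of $S$ and $v$. Put $d_{-1}=\lambda_{-1}=0$.

\subsection{An Embedded Random Walk}
Let $\xi_0,\xi_1,\dots$ be independent exponential variables of mean $1$, and set
\[
X_n=\sum_{k=0}^n\frac{\xi_k}{N-k},\qquad 0\le n<N.
\]

\begin{lemma}\label{exact}
For each $n$, the variable $D_n$ is Poisson with mean $d_n$. Moreover, $T$ has the same law as $\min\{n<N:X_n>\lambda_n\}\wedge N$.
\end{lemma}

\begin{proof}
Given the past, the number of hyperedges revealed at stage $n$ is Poisson with the non-random mean $d_n-d_{n-1}$. This proves the first assertion.

Call a vertex \emph{free} at time $n$ if it lies outside $S_n\cup Q_n$. A vertex which is not free never becomes free. Let $K_n=N-n-|Q_n|$ be the number of free vertices, so that $T$ is the first $n$ with $K_n\ge N-n$. Clearly $K_0\sim\mathrm{Bin}(N,e^{-\lambda_0})$.

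Let $1\le n<N$ and condition on a past for which $T\ge n$. Then $v_n\in Q_{n-1}$. A vertex $v$ which is free at time $n-1$ therefore stays free exactly when $\Lambda(A)=0$ for all $A$ with $A\setminus S_{n-1}=\{v,v_n\}$. These sets are unrevealed, their means add up to $\lambda_n-\lambda_{n-1}$, and different $v$ give disjoint families. So, conditionally,
\[
K_n\sim\mathrm{Bin}\big(K_{n-1},\,e^{-(\lambda_n-\lambda_{n-1})}\big).
\]

Now take $N$ independent exponential variables of mean $1$, and let $K'_n$ count those exceeding $\lambda_n$. By lack of memory, $K'$ has this same initial law and these same transitions. Hence $T$ has the law of $\min\{n<N:K_n'\ge N-n\}\wedge N$. But $K'_n\ge N-n$ says that the $(n+1)$st smallest of the variables exceeds $\lambda_n$. By lack of memory again, the successive gaps in the ordered sample, starting from $0$, are independent exponentials of rates $N,N-1,\dots,1$. So the ordered sample has the law of $(X_0,\dots,X_{N-1})$.
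\end{proof}

\section{Passage to the Limit}

If $\beta_1=0$, then $V^*=\emptyset$, $Z=0$ and $|\Lambda^*|$ is Poisson with mean $N\beta_0$, so Theorem \ref{t2} holds. Until the end of its proof we assume that $\beta_1>0$ and $R\notin\zeta$.

\subsection{Deterministic Estimates}

\begin{lemma}\label{zeros}
Every $z\in\zeta\cup\{z^*\}$ with $z<1$ satisfies $0<z<R$ and $f(z)=0$. For each $a<1$, the set $\zeta\cap[0,a]$ is finite.
\end{lemma}

\begin{proof}
We have $f(0)>0$ and $f(t)=\infty$ for $t>R$, so $\zeta\subseteq(0,R)$. By monotone convergence, $f$ is left-continuous. If $z^*<1$, it follows that $f(z^*)\ge0$, so $f$ is negative at points decreasing to $z^*$. Then $z^*<R$, and $f(z^*)=0$ by continuity, whence $z^*>0$.

Since $f$ is analytic for $|t|<R\wedge1$ and $f(0)\ne0$, the only possible accumulation point of $\zeta$ in $[0,1)$ is $R$. Were it one, we would have $f(R)=0$ and $z^*\ge R$. By the first part $z^*=1$, giving $R\in\zeta$, which is excluded.
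\end{proof}

Put $g(t)=\beta(t)+(1-t)\beta'(t)$ for $t<1$, and $g(1)=\beta(1)$.

\begin{lemma}\label{means}
The following hold as $N\to\infty$.
\begin{itemize}
\item[(a)] If $n/N\to t<1$, then $\liminf\lambda_n\ge\beta'(t)$.
\item[(b)] If $\rho<R\wedge1$, then $\lambda_n=\beta'(n/N)+O(1/N)$, uniformly in $n\le N\rho$.
\item[(c)] If $t\in[0,1)\setminus\{R\}$ or $t=1$, then $d_{[Nt]}/N\to g(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Grouping sets by size gives
\begin{equation}\label{lam}
\lambda_n=\sum_{i\ge0}(i+1)\beta_{i+1}p_i,\qquad
p_i=\binom ni\Big/\binom{N-1}i=\prod_{k=0}^{i-1}\frac{n-k}{N-1-k},
\end{equation}
where $p_i$ is taken to be $0$ for $i>n$. If $n/N\to t$ then $p_i\to t^i$, so (a) is Fatou's lemma.

Let $u=n/(N-1)$. Then $p_i=u^i$ for $i=0,1$. For $i\ge2$, at most $\binom i2n^{i-1}$ of the sequences in $\{1,\dots,n\}^i$ contain a repetition, so
\[
u^i-\binom i2\frac{u^{i-1}}{N-1}\le\frac{n(n-1)\cdots(n-i+1)}{(N-1)^i}\le p_i\le u^i.
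\]
For $u<R$, summation gives $0\le\beta'(u)-\lambda_n\le\beta'''(u)/(N-1)$. As $|u-n/N|\le1/N$, this proves (b).

Finally,
\[
\frac{d_n}N=\sum_{j\le n}\beta_j\binom nj\Big/\binom Nj+\Big(1-\frac nN\Big)\lambda_n,
\]
the last term being absent when $n=N$. Take $n=[Nt]$. The coefficient of $\beta_j$ in the sum is at most $t^j$ and tends to $t^j$, so the sum tends to $\beta(t)$. For $t<1$ we have $\lambda_n\to\beta'(t)$, by (b) if $t<R$ and by (a) if $t>R$. This proves (c).
\end{proof}

\subsection{The First Passage Time}
We use two textbook facts about independent centred variables $\eta_1,\dots,\eta_r$; see \cite[Theorems 22.4 and 27.3]{B}. \emph{Kolmogorov's inequality} states that
\[
\PP\Big(\max_{k\le r}|\eta_1+\dots+\eta_k|\ge x\Big)\le x^{-2}\sum_k\Var\eta_k,\qquad x>0.
\]
\emph{Lyapunov's theorem} states that, along a sequence of such families with $\sum_k\Var\eta_k\to\sigma^2\in(0,\infty)$ and $\sum_k\EE|\eta_k|^3\to0$, the sum $\sum_k\eta_k$ converges in distribution to $N(0,\sigma^2)$.

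\begin{prop}\label{vert}
As $N\to\infty$, we have $T/N\to Z$ in distribution.
\end{prop}

\begin{proof}
It is enough to show that $\PP(T>Na)\to\PP(Z>a)$ for each $a\in(0,1)$ other than $z^*$. Put
\[
c_n=\sqrt N(\lambda_n-\EE X_n),\qquad
M_n=\sqrt N(\EE X_n-X_n)=\sum_{k=0}^n\frac{\sqrt N(1-\xi_k)}{N-k}.
\]
By Lemma \ref{exact},
\begin{equation}\label{surv}
\PP(T>Na)=\PP(c_n+M_n\ge0\text{ for all }n\le Na).
\end{equation}
For $n\le Na$, the summands of $M_n$ have variances at most $C/N$, where $C=(1-a)^{-2}$, and third absolute moments $O(N^{-3/2})$. Comparing sums with integrals, we have, uniformly in $t=n/N\le a$,
\begin{equation}\label{mom}
\EE X_n=-\log(1-t)+O(1/N),\qquad\Var M_n=\frac t{1-t}+O(1/N).
\end{equation}
So, for each $\rho<R$, Lemma \ref{means}(b) gives
\begin{equation}\label{cn}
c_n=\sqrt Nf(n/N)+O(N^{-1/2}),\quad\text{uniformly in }n\le N(a\wedge\rho).
\end{equation}

Suppose first that $a>z^*$. Since $z^*<R$, there is a $t<a\wedge R$ with $f(t)<0$. Then $c_{[Nt]}\to-\infty$ while $\Var M_{[Nt]}$ stays bounded. Hence (\ref{surv}) tends to $0=\PP(Z>a)$.

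Suppose now that $a<z^*$, so that $f\ge0$ on $[0,a]$. By Lemma \ref{zeros}, $F=\zeta\cap[0,a]$ is a finite subset of $(0,R)$. Put $m=\min_{z\in F}W(z/(1-z))$. Then $\{Z>a\}=\{m>0\}$ and $\PP(m=0)=0$. The indices $[Nz]$, $z\in F$, cut the summands of $M$ into independent blocks. Applying Lyapunov's theorem to each block and using (\ref{mom}), we obtain
\[
\min_{z\in F}M_{[Nz]}\to m\quad\text{in distribution}.
\]
Also $c_{[Nz]}\to0$ for $z\in F$, by (\ref{cn}), because $f$ vanishes and is differentiable at $z$. Keeping only these indices in (\ref{surv}) gives
\[
\limsup\PP(T>Na)\le\PP(m\ge0)=\PP(Z>a).
\]

For the lower bound, fix $\ve>0$, and take $\delta>0$ with $z+\delta<R$ for all $z\in F$. Say that an index $n\le Na$ is \emph{near} $z\in F$ if $|n-[Nz]|\le N\delta$, and is \emph{far} if it is near no point of $F$.

The minimum of $c_n$ over far indices tends to $\infty$. Otherwise, along a subsequence, there would be far indices $n$ with $c_n$ bounded above and $n/N\to t\in[0,a]\setminus F$. This is impossible, since Lemma \ref{means}(a) and (\ref{mom}) give $\liminf c_n/\sqrt N\ge f(t)>0$. So, by Kolmogorov's inequality, with probability tending to $1$ we have $c_n+M_n\ge0$ for all far $n$.

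For large $N$, every index near a point $z\in F$ has $c_n\ge-\ve$, by (\ref{cn}). By Kolmogorov's inequality, applied on each side of $[Nz]$, the probability that $|M_n-M_{[Nz]}|\ge\ve$ for some $n$ near $z$ is at most $2C\delta/\ve^2$. Outside this event, $M_{[Nz]}>2\ve$ implies $c_n+M_n\ge0$ for all $n$ near $z$. Therefore
\[
\liminf\PP(T>Na)\ge\PP(m>2\ve)-2C|F|\delta/\ve^2.
\]
Let $\delta\downarrow0$ and then $\ve\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\begin{proof}
Let $z$ belong to the countable set $\zeta\cup\{z^*\}$ in which $Z$ takes its values. Then $g:[0,1]\to[0,\infty]$ is continuous at $z$, and
\[
g(z)=\beta(z)-(1-z)\log(1-z).
\]
For $z<1$ this follows from Lemma \ref{zeros}. For $z=1$, note that $\beta(t)\le g(t)\le\beta(1)$, by convexity of each $t^j$, and that $\beta(t)\uparrow\beta(1)$ as $t\uparrow1$.

Let $J$ be any relatively open interval of $[0,\infty]$ containing $g(z)$. There are arbitrarily small neighbourhoods $I=[s,t]$ of $z$ in $[0,1]$ such that $g(s),g(t)\in J$ and Lemma \ref{means}(c) applies at $s$ and $t$. Since $D_n$ is Poisson with mean $d_n$, Chebyshev's inequality shows that $D_{[Ns]}/N$ and $D_{[Nt]}/N$ both lie in $J$ with probability tending to $1$. When $T/N\in I$ we have $D_{[Ns]}\le D_T\le D_{[Nt]}$. So, by Proposition \ref{vert},
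\[
\liminf\PP\big((T/N,D_T/N)\in I\times J\big)\ge\liminf\PP(T/N\in I)\ge\PP(Z=z).
\]

Given an open set $G$, apply this to disjoint boxes $I\times J\subseteq G$ around any finite number of the points $(z,g(z))$ in $G$. We obtain
\[
\liminf\PP\big((T/N,D_T/N)\in G\big)\ge\PP\big((Z,g(Z))\in G\big).
\]
Thus $(T/N,D_T/N)\to(Z,g(Z))$ in distribution, which by (\ref{TD}) is the theorem.
\end{proof}

\subsection{The Excluded Case}
The case $R\in\zeta$ is left open in \cite{DN}. Section \ref{s3} holds for every $\beta$, and we can use it to see that the conclusion of Theorem \ref{t2} may then fail.

\begin{example}
Let
\[
\beta'(t)=\log2+\frac14\sum_{i\ge1}\frac{(2t)^i-1}{i^3}.
\]
The constant term is positive, $R=1/2$, and $\beta''\le\pi^2/12<1$ on $[0,1/2]$. So $f$ decreases strictly to $f(1/2)=0$ and is infinite thereafter. Hence $\zeta=\{R\}$, $z^*=1$ and $\PP(Z=1)=1/2$.

Fix $x>0$ and put $n=[N/2+x\sqrt N]$ and $h=2n-N+1$, so that $h/\sqrt N\to2x$. In the notation of (\ref{lam}), for $i\le n$ and $N$ large,
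\[
2^ip_i=\prod_{k=0}^{i-1}\Big(1+\frac{h-k}{N-1-k}\Big)
\le\exp\Big(\frac{(i\wedge h)h}{N-h}\Big)\le1+\frac{C_x\,i}{\sqrt N},
\]
where $C_x$ depends only on $x$. For fixed $i$ we have $\sqrt N(2^ip_i-1)\to2xi$. The reverse Fatou lemma therefore gives
\[
\limsup\sqrt N(\lambda_n-\log2)\le\pi^2x/12.
\]
On the other hand, by (\ref{mom}), $\sqrt N(\EE X_n-\log2)\to2x$ and $\Var M_n\to1$. So $c_n\le-x$ for large $N$, and
\[
\limsup\PP(T>n)\le\limsup\PP(M_n\ge x)\le x^{-2}.
\]
As $x$ is arbitrary, $\PP(|V^*|>Na)\to0$ for every $a>1/2$. Thus $|V^*|/N$ does not converge in distribution to $Z$.
\end{example}

\end{document}
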